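\documentclass[prl, twocolumn, floatfix]{revtex4}

\usepackage{amsmath, amsfonts, amssymb, bm}

\begin{document}

\title{Muon yield of a laser-driven positronium atom to all orders in photon emission}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The probability for muon pair creation from a positronium atom in a superintense,
linearly polarized laser pulse of arbitrary shape is derived analytically. Photon
emission by the driven electron and positron, which happens many times before they
collide, is summed to all orders. The luminosity of a recollision falls with the first
power of the laser amplitude, instead of the second power implied by the established
rate estimate, until photon recoil imposes a wavelength-independent limit. We bound the
yield of all pulses with a given peak field and construct a waveform that comes close to
the bound. At the field strength of a $10^{23}$~W/cm$^2$ wave, and with radiation
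included, it gives a mean production rate about 300 times the previous prediction.
\end{abstract}

\maketitle

High-power lasers have reached the energy scale of particle physics \cite{reviews,RMP}.
Focused intensities of $10^{23}$~W/cm$^2$ have been demonstrated \cite{Yoon}, and muons
have been produced by sending laser-accelerated electrons into a converter target
\cite{Zhang}. At such intensities the quiver momentum of an electron exceeds the muon
mass $M$, so that muons can also be created by collisions within the laser field itself.

Positronium (Ps) is a natural source of such collisions. Once the field has broken up
the atom, its constituents share the same forward drift and meet again whenever their
transverse displacement vanishes \cite{Ps,collider}. M\"uller, Hatsagortsyan, and Keitel
calculated the reaction ${\rm Ps}\to\mu^+\mu^-$ in a monochromatic wave of linear
polarization \cite{MHK,MHK2}. They found the threshold $\xi\ge M/(\sqrt2\,m)\approx150$,
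where $\xi$ is the root-mean-square normalized vector potential and $m$ the electron
mass, and summarized their rate as
\begin{equation}
\label{old}
R_{\rm Ps}\sim\frac{\sigma}{\xi(\alpha\xi\lambda)^3}.
\end{equation}
Here $\sigma$ is the field-free cross section, $\alpha$ the fine-structure constant, and
$\lambda$ the wavelength. The maximum rate is of order $10^{-10}$~s$^{-1}$, at
$10^{23}$~W/cm$^2$. This result leaves two problems open. First, a wave packet that
keeps spreading cannot react at a constant rate, so the yield of an actual pulse is not
determined. Second, each lepton radiates several times $\alpha\xi$ photons per cycle,
and $\alpha\xi>1$ above threshold. The lowest-order diagram therefore describes only an
exponentially small fraction of the pairs.

In this Letter we solve both problems, retaining the plane-wave and strong-field
approximations of Refs.\,\cite{MHK,MHK2}. We express the reaction probability for any
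pulse shape as a sum over recollisions, evaluate their luminosities with the numerical
prefactor [Eq.\,(\ref{L0})], and sum photon emission to all orders in $\alpha\xi$
[Eq.\,(\ref{main})]. The resulting scaling differs from Eq.\,(\ref{old}). Radiation
turns out to be nearly harmless in short optical pulses close to threshold, while it sets
the limit on the luminosity at higher amplitudes. These results allow us to optimize the
yield over all waveforms [Eq.\,(\ref{opt})].

Muon creation in recollisions has also been studied for $e^+e^-$ pairs that are
produced from vacuum \cite{Kuchiev,Meuren}. Meuren {\it et al.} \cite{Meuren} noted the
anisotropic spreading of such pairs and the importance of photon emission. They obtained
a lower bound by keeping only the events without any photon, at the cost of four orders
of magnitude. For Ps, radiation was neglected because the energy loss is small
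\cite{MHK2}. This does not settle the matter, since a small recoil suffices to make the
particles miss each other. Collisions of free beams in a laser field have been described
by local cross sections \cite{Bragin}, most recently for $e^+e^-\to\mu^+\mu^-$ near
threshold \cite{Mahlin}. Counterpropagating beams \cite{collider,Liu} and specially
prepared wave packets \cite{Campos} have been proposed to reduce the spreading. We are
not aware of an earlier calculation of a recollision yield that is summed over the
emitted photons.

We use units with $\hbar=c=1$ and $e^2=4\pi\alpha$. The vector potential is
$e{\bm A}=m\,a(\tau){\bm e}_x$, with $\tau=t-z$ and $a=0$ for $\tau\le0$. The peak value
of $|a|$ is $\sqrt2\,\xi\gg1$, and $1/\omega=\lambda/2\pi$ is the time scale on which
$a$ varies. The field strength in units of the critical field is
$\chi(\tau)=|a'(\tau)|/m$, with maximum $\chi_0\ll1$. At $\tau=0$ the atom is at rest
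with the momentum wave function $\tilde\Phi({\bm p})$, and the Coulomb force is
neglected afterwards. All results hold to leading order in the small parameters named
below. Radiative corrections that are not enhanced by a power of $\xi$ are omitted.

A Volkov state \cite{LL} is labeled by the conserved quantities ${\bm p}_\perp$ and
$\ell=p^0-p^z$. When normalized on the planes $\tau={\rm const}$, it is the product of
$(2\ell)^{-1/2}\exp({\rm i}{\bm p}_\perp{\bm x}_\perp-{\rm i}\ell z
-{\rm i}\int\pi^0d\tau)$ and a free light-front helicity spinor \cite{LB} taken at the
kinetic momentum $\pi^\mu(\tau)$. The $e^\mp$ have $\ell=m\mp p_z$ and transverse
momenta $\pm({\bm p}_\perp+ma\,{\bm e}_x)$. Their squared collision energy is
\begin{equation}
\label{s}
s=4\,\frac{m^2+({\bm p}_\perp+ma\,{\bm e}_x)^2}{1-p_z^2/m^2}.
\end{equation}
Since $|{\bm p}|\lesssim m\alpha$, the dependence on ${\bm p}$ matters only in the phase.
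With a normalization volume $\mathcal V$ and $\Gamma^\mu=\bar v\gamma^\mu u$, the
annihilation current reads
\begin{eqnarray}
\label{j}
j^\mu&=&\frac{\Gamma^\mu e^{-{\rm i}m(\tau+2z)}}{2m\sqrt{\mathcal V}}
\int\frac{d^3p}{(2\pi)^3}\,\tilde\Phi({\bm p})\,e^{-{\rm i}\Theta},\\
\label{Theta}
\Theta&=&\int_0^\tau\frac{s\,d\tau'}{4m}
=\frac{mW+2p_xX+p_\perp^2\tau/m}{1-p_z^2/m^2},
\end{eqnarray}
where the pulse enters through
\begin{equation}
\label{XW}
X(\tau)=\int_0^\tau a\,d\tau',\qquad W(\tau)=\int_0^\tau(1+a^2)\,d\tau'.
\end{equation}

The substitution $p_z\to p_z(1+p_z^2/m^2)^{-1/2}$ turns the denominator of
Eq.\,(\ref{Theta}) into a factor $1+p_z^2/m^2$ and changes the rest of the integrand by
$O(\alpha^2)$. The integral is appreciable only for $|X|\lesssim r_0+\alpha\tau$, where
$r_0=2/(m\alpha)$ is the Ps Bohr radius. This selects short intervals around the zeros
$\tau_j>0$ of $X$, the recollisions. In these intervals the contributing momenta obey
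$p_z^2\lesssim\min(m^2\alpha^2,m/W)$, so that the cross term
$(2p_xX+p_\perp^2\tau/m)p_z^2/m^2$ is $O(\alpha^2)$ as well. The integral in
Eq.\,(\ref{j}) thus equals $e^{-{\rm i}mW}\psi(-2X,0,0)$, with
\begin{equation}
\label{psi}
\psi({\bm r})=\int\frac{d^3p}{(2\pi)^3}\,\tilde\Phi({\bm p})\,
e^{{\rm i}{\bm p}{\bm r}-{\rm i}(p_\perp^2\tau+p_z^2W)/m}.
\end{equation}
This is free Schr\"odinger spreading over the time $\tau$ across the beam and over the
much longer time $W$ along it.

The remaining parts of the amplitude are local in $\tau$. Acting on
$e^{-{\rm i}m(\tau+2z)}f(\tau)$, the d'Alembert operator replaces $f$ by
$-4{\rm i}mf'$. Because $\Theta'=s/4m\ge m$, its inverse follows by partial integration,
and the photon propagator reduces to $-1/s$ with a relative error of at most
$O(\chi_0)$.

The phase of the muon pair is given by Eq.\,(\ref{Theta}) with its relative momentum
${\bm K}$ in place of ${\bm p}$ and with $1+a^2\to M^2/m^2+a^2$ in $W$. The squared
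amplitude contains two creation times $\tau$ and $\tau'$. Let $\langle\cdots\rangle$
denote the average between them. After the shift $K_x\to K_x-m\langle a\rangle$, the sum
over muon states depends on the field only through the effective squared mass
$M^2+m^2(\langle a^2\rangle-\langle a\rangle^2)$ \cite{Kibble} and through
$a-\langle a\rangle$ in the spinors. For separated times it is dominated by ${\bm K}=0$.
Together with the factors $e^{-{\rm i}mW}$ this leaves the phase
$\varphi=(\tau-\tau')(M^2-m^2-m^2\langle a\rangle^2)/m$, for which
\begin{equation}
m\,\partial_\tau\varphi=M^2-m^2-m^2\langle a\rangle\,[2a(\tau)-\langle a\rangle].
\end{equation}
If the two times belong to different recollisions, then $\langle a\rangle\approx0$ and
the right-hand side is $M^2-m^2$. If they belong to the same one, it is $M^2-s/4$. Hence
there is no stationary point, and only the singular region
$|\tau-\tau'|\lesssim m/|s-4M^2|$ contributes. In that region
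$|a-\langle a\rangle|\lesssim m\chi|\tau-\tau'|$, so the field-dependent terms are
controlled by $\chi m^3/|s-4M^2|^{3/2}$. This parameter is about $10^{-10}$ in our
examples.

Outside a very narrow window at threshold, the muon sum therefore takes its vacuum value
$(q_\mu q_\nu-s g_{\mu\nu})F(s)/6\pi$ \cite{Peskin}, where $q$ is the total kinetic
momentum of the $e^+e^-$ pair. The function $F$ vanishes below threshold, and above it
\begin{equation}
\label{sigma}
F=\frac{\beta(3-\beta^2)}{2},\quad \beta^2=1-\frac{4M^2}{s},\quad
\sigma=\frac{4\pi\alpha^2F}{3s}.
\end{equation}
Contracting with $e^4j^\mu j^{\nu*}/s^2$, using $q_\mu\Gamma^\mu=0$, and integrating
over $\mathcal V$, we obtain
\begin{equation}
\label{dP}
\frac{dP}{d\tau}=\frac{\eta\,s\,\sigma}{2m^2}\,|\psi(-2X,0,0)|^2,\qquad
\eta=-\frac{\Gamma^\mu\Gamma_\mu^*}{s}.
\end{equation}
The spinor products \cite{LB} give $\eta s=2s-8m^2$ for the singlet, $2s$ for the
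triplet with $S_z=0$, and $8m^2$ for $S_z=\pm1$. For $s\gg m^2$, $\eta$ is thus twice
the probability of opposite spins along $z$, and $\eta=1$ for a statistical spin
mixture. As a check, for a bound triplet with $a=0$ and $F=1$, Eq.\,(\ref{dP}) gives
$m\alpha^5/6$, the known width of a leptonic atom for decay into a light pair.

During a recollision $dX=a_j\,d\tau$, where the index $j$ denotes values at $\tau_j$.
With $s_j\approx4m^2a_j^2$, the probability per atom and pulse becomes
\begin{equation}
\label{P}
P=\sum_j\eta_j\,\sigma(s_j)\,L_j,
\end{equation}
where, as long as radiation is ignored, the luminosity is
\begin{equation}
\label{Ldef}
L_j^{(0)}=|a_j|\int dx\,|\psi_j(x,0,0)|^2 .
\end{equation}
The condition $|a_j|\ge M/m$ reproduces the threshold of Ref.\,\cite{MHK}. For
$\tau_j\gg mr_0^2\approx0.1$~fs, which we assume from now on, Parseval's theorem in $x$
and stationary phase in $p_y$ and $p_z$ give
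\begin{equation}
\label{line}
L_j^{(0)}=\frac{m^2|a_j|}{32\pi^3\tau_jW_j}\int dp_x\,|\tilde\Phi(p_x,0,0)|^2 .
\end{equation}
For real $\tilde\Phi$ the relative correction is of order $(mr_0^2/\tau_j)^2$. The
ground state $\tilde\Phi=8\sqrt{\pi r_0^3}/(1+p^2r_0^2)^2$ has the line integral
$20\pi^2r_0^2$, so that
\begin{equation}
\label{L0}
L_j^{(0)}=\frac{5|a_j|}{2\pi\alpha^2\tau_jW_j},\qquad
\sigma L_j^{(0)}=\frac{5F(s_j)}{6m^2|a_j|\tau_jW_j}.
\end{equation}
For an $ns$ state one has
$\tilde\Phi=8\sqrt{\pi n^3r_0^3}\cos^4(\vartheta/2)\sin n\vartheta/\sin\vartheta$ with
$\tan(\vartheta/2)=nr_0p$ \cite{Fock}. Equation~(\ref{L0}) is then multiplied by
$n^2(8n-3)/5$, provided that $\tau_j\gg n^4mr_0^2$. This is a gain of 10.4 for the
$2s$ state.

A simple-man's picture explains Eq.\,(\ref{L0}). Since $\tau$ is the proper time of the
leptons, the wave packet grows to $\alpha\tau_j$ in $x$ and $y$. Along the beam it grows
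to $\alpha W_j$, because the forward drift depends on $\ell$. The boost to the
center-of-mass frame reduces this length to $\alpha W_j/|a_j|$. The collision occurs
along $x$, and its luminosity is the inverse of the area
$\alpha\tau_j\times\alpha W_j/|a_j|$.

In a wave of constant amplitude, $\tau_j\approx j\lambda/2$ and
$W_j\approx\xi^2\tau_j$, which yields
\begin{equation}
\label{mono}
L_j^{(0)}\approx\frac{10\sqrt2}{\pi\alpha^2\xi\lambda^2j^2}.
\end{equation}
Equation~(\ref{old}), multiplied by the laboratory duration $\xi^2\lambda/4$ of a half
cycle, corresponds instead to $L\sim1/(\alpha^3\xi^2\lambda^2)$ for every $j$. It
assumes a packet of volume $(\alpha\xi\lambda)^3$, which is too large by $\xi^2$, and a
permanent overlap, whereas the packets overlap during a fraction $\alpha/\xi$ of the
cycle. The two factors nearly cancel at the muon threshold, where $\alpha\xi\approx1$.
For $\xi=170$ and $\omega=1$~eV, Eq.\,(\ref{L0}) gives $3\times10^{-20}/j^2$ per half
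cycle of 30~ps, which matches $10^{-10}$~s$^{-1}$ around $j=3$. The sum over $j$
converges, so a long pulse does not produce a yield proportional to its duration.

We now include radiation. A photon is formed within the time $1/|a'|$, which is shorter
than the laser period by a factor of order $\xi$. To leading order in $1/\xi$ at fixed
$\alpha\xi$, multiple emission therefore factorizes into a time-ordered sequence of
single emissions in a locally constant crossed field, and loop corrections supply the
probability that no photon is emitted in between \cite{Ritus,multi}. The $e^+$ and $e^-$
radiate independently, since their emission cones overlap only while $|a|\lesssim1$. Let
a photon carry away the fraction $\delta$ of $\ell$ and the momentum $m\delta\theta$
along $y$. For $\chi\ll1$, spin flips are negligible and the rate per unit $\tau$ has
the synchrotron form \cite{Ritus,Jackson}
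\begin{equation}
\label{dw}
dw=\frac{\alpha m\,\delta\,g^2}{3\pi^2\chi}
\left[K_{2/3}^2(\zeta)+\frac{\theta^2}{g}K_{1/3}^2(\zeta)\right]d\delta\,d\theta,
\end{equation}
with $g=1+\theta^2$ and $\zeta=\delta g^{3/2}/3\chi$. Its moments, familiar from storage
rings \cite{Sands}, are
\begin{equation}
\label{mom}
\int dw\,\{1,\ \delta^2,\ \delta^2\theta^2\}
=\frac{\alpha m\chi}{24\sqrt3}\,\{60,\ 55\chi^2,\ 13\chi^2\}.
\end{equation}
The mean number of photons radiated by the pair before the $j$th recollision is
\begin{equation}
\label{N}
N_j=\frac{5\alpha}{\sqrt3}\int_0^{\tau_j}|a'|\,d\tau .
\end{equation}
It exceeds 4 in every pulse that can create muons.

By Eq.\,(\ref{Ldef}), $L_j/|a_j|$ is the probability density for a vanishing separation
in the $yz$ plane. Let $\hat{\bm b}(\tau)$ be the operator of the separation which the
pair will have at $\tau_j$ if no photon is emitted after $\tau$, and let
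$C({\bm\kappa},\tau)$ be the expectation value of
$\exp({\rm i}{\bm\kappa}\hat{\bm b})$, with the photons traced out. Then
$L_j=|a_j|\int d^2\kappa\,C({\bm\kappa},\tau_j)/(2\pi)^2$. According to
Eq.\,(\ref{psi}),
$\hat{\bm b}(0)=(\hat y+2\hat p_y\tau_j/m,\ \hat z+2\hat p_zW_j/m)$, and by its
definition $\hat{\bm b}$ is conserved between emissions.

The emission of a photon with momentum $k$ acts through the operator $e^{{\rm i}(kx)}$,
which shifts the momentum at fixed position. Its amplitude is the same for the two
momentum components connected by $\exp({\rm i}{\bm\kappa}\hat{\bm b})$, because their
directions differ by the small fractions $\kappa_y/m$ and $\xi\kappa_z/m$ of the
emission cone. After an emission at $\tau$ the electron has $\ell=m(1-\delta)$,
$\pi_y=-m\delta\theta$, and $\pi_x(\tau')=m[a(\tau')-\delta\,a(\tau)]$. We insert these
values into $dy/d\tau'=\pi_y/\ell$ and $dz/d\tau'=(m^2+\pi_\perp^2-\ell^2)/2\ell^2$ and
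use $X_j=0$. To first order in $\delta$, $\hat{\bm b}$ is displaced by
\begin{eqnarray}
\label{Delta}
{\bm\Delta}&=&\delta\,\big(-\theta(\tau_j-\tau),\ Z_j(\tau)\big),\nonumber\\
Z_j(\tau)&=&W_j-W(\tau)+a(\tau)X(\tau).
\end{eqnarray}
The function $Z_j$ is even in $a$, so the same emission by the positron displaces
$\hat{\bm b}$ by $-{\bm\Delta}$. The recoil along $x$ only shifts the moment of the
collision. This shift, the energy loss, and the terms of higher order in $\delta$ are
negligible if
\begin{equation}
\label{cond}
\chi_0\big(N_j+\sqrt{N_j}\,\omega\tau_j\big)\ll1,
\end{equation}
which does not require $N_j$ to be small. Adding the emissions by both particles and the
no-emission term, we have
\begin{equation}
\partial_\tau C=\int dw\,\big(e^{{\rm i}{\bm\kappa}{\bm\Delta}}
+e^{-{\rm i}{\bm\kappa}{\bm\Delta}}-2\big)\,C,
\end{equation}
an equation of the type known from collisional decoherence \cite{Gallis}. Its solution
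gives the luminosity to all orders in $\alpha\xi$:
\begin{eqnarray}
\label{main}
L_j&=&|a_j|\int\frac{d^2\kappa}{(2\pi)^2}\,C({\bm\kappa},0)\,
e^{-\Lambda_j({\bm\kappa})},\nonumber\\
\Lambda_j({\bm\kappa})&=&2\int_0^{\tau_j}d\tau\int dw\,
[1-\cos({\bm\kappa}{\bm\Delta})].
\end{eqnarray}
The exponent is real because the mean radiation reaction displaces both particles
equally in $z$. Only the fluctuations reduce the luminosity. Dropping the cosine gives
the photon-free contribution $e^{-N_j}L_j^{(0)}$, the counterpart of the bound in
Ref.\,\cite{Meuren}.

The anomalous magnetic moment also contributes at order $\alpha\xi$. The magnetic field
in the rest frame of each lepton points along $y$ and has magnitude $m|a'|/e$. Relative
to the light-front helicity basis, the two spins therefore turn about $y$ through the
opposite angles $\pm\alpha a_j/2\pi$ \cite{BMT}. This gives
$\eta_j=1+\cos(\alpha a_j/\pi)$ for para-Ps and
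$\eta_j=1-\frac13\cos(\alpha a_j/\pi)$ for unpolarized ortho-Ps. The statistical
mixture retains $\eta_j=1$.

For the ground state, Eq.\,(\ref{main}) can be enclosed between elementary bounds. At
$\tau_j\gg mr_0^2$ the terms $\hat y$ and $\hat z$ in $\hat{\bm b}(0)$ are negligible,
and $C({\bm\kappa},0)$ is the overlap of two displaced $1s$ orbitals,
\begin{equation}
\label{C}
e^{-\rho}\Big(1+\rho+\frac{\rho^2}{3}\Big)
=\int_0^\infty\frac{dv\,v^{3/2}}{\Gamma(5/2)}\,e^{-v-\rho^2/4v},
\end{equation}
with $\rho^2=\alpha^2(\kappa_y^2\tau_j^2+\kappa_z^2W_j^2)$. This function is positive,
and its integral reproduces Eq.\,(\ref{L0}). From $0\le1-\cos x\le x^2/2$ and
Eq.\,(\ref{mom}) we get
$0\le\Lambda_j\le(d_y^2\kappa_y^2+d_z^2\kappa_z^2)/2$, where
\begin{eqnarray}
\label{d}
d_y^2&=&\frac{13\alpha m}{12\sqrt3}\int_0^{\tau_j}\chi^3(\tau_j-\tau)^2\,d\tau,
\nonumber\\
d_z^2&=&\frac{55\alpha m}{12\sqrt3}\int_0^{\tau_j}\chi^3Z_j^2\,d\tau .
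\end{eqnarray}
Put $\epsilon_y=(d_y/\alpha\tau_j)^2$ and $\epsilon_z=(d_z/\alpha W_j)^2$. The Gaussian
integral over ${\bm\kappa}$ then gives
\begin{equation}
\frac{L_j}{L_j^{(0)}}\ge\int_0^\infty\frac{dv}{\Gamma(7/2)}\,
\frac{v^{5/2}e^{-v}}{\sqrt{(1+2v\epsilon_y)(1+2v\epsilon_z)}}.
\end{equation}
The inverse square root is convex in $v$, and the weight is normalized with mean $7/2$.
By Jensen's inequality,
\begin{equation}
\label{bounds}
\frac{L_j^{(0)}}{\sqrt{(1+7\epsilon_y)(1+7\epsilon_z)}}\le L_j\le L_j^{(0)} .
\end{equation}
The importance of radiation is thus measured by $\epsilon_{y,z}\sim N_j(\chi_0/\alpha)^2$
rather than by $N_j$. The lowest-order result holds for the inclusive yield as long as
the accumulated recoil stays below the momentum spread of the atom.

In the opposite case the recoil determines the luminosity. The exponent $\Lambda_j$ is
$N_j$ times a bounded function which vanishes only at ${\bm\kappa}=0$. For $N_j\gg1$,
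Laplace's method allows us to replace it by its quadratic form, up to an exponentially
small multiple of $L_j^{(0)}$. If in addition $\epsilon_{y,z}\gg1$, then
$C({\bm\kappa},0)\approx1$ in the relevant region and
\begin{equation}
\label{limit}
L_j\approx\frac{|a_j|}{2\pi d_yd_z}\approx0.014\,\frac{m^2}{\alpha\xi^4j^3}.
\end{equation}
The last form applies to a sinusoidal wave at $j\gg1$, where
$Z_j\approx\xi^2(\tau_j-\tau)$ and the mean of $\chi^3$ is $4\chi_0^3/3\pi$. It crosses
Eq.\,(\ref{mono}) at $\xi\approx600\,j^{-1/3}$ for $\omega=1$~eV.
Equation~(\ref{limit}) contains neither the wavelength nor the atomic wave function. In
this regime nothing is gained by a shorter wavelength or by suppressing the quantum
mechanical spreading. The situation resembles Oide's limit on the focusing of beams in
linear colliders \cite{Oide}.

Because these formulas hold for any pulse shape, we can ask which shape is best, a
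question familiar from high-harmonic generation \cite{Chipperfield}. We fix the peak
field, $|a'|\le\mathcal E\equiv m\chi_0$, and take the ground state with $\eta_j=1$. The
index $j$ now counts only the recollisions above threshold, $|a_j|\ge a_*\equiv M/m$.

Let $a_1>0$. The bound on the slope implies
$a\ge h\equiv\max[-\mathcal E\tau,\ a_1-\mathcal E(\tau_1-\tau)]$. Define
$\bar a=\max(h,-ba_1)$, with $0<b\le1/\sqrt2$ chosen such that $\bar a$, like $a$,
integrates to zero over $[0,\tau_1]$. At every point
$a^2-\bar a^2\ge2\bar a(a-\bar a)\ge-2ba_1(a-\bar a)$, and hence
$W_1\ge\int\bar a^2d\tau$. Evaluating $\tau_1$ and this integral for the piecewise
linear function $\bar a$, we find
\begin{equation}
\label{first}
\frac{\mathcal E^2\tau_1W_1}{a_1^4}\ge
\Big(1+b+\frac1{2b}\Big)\Big(\frac13+\frac b2-\frac{b^3}3\Big)>\frac43 .
\end{equation}
The minimum of the product is 1.352, near $b=0.45$. Between two recollisions $a=X'$ has
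a zero, so $\tau$ increases by at least $2a_*/\mathcal E$ and $W$ by at least
$2a_*^3/3\mathcal E$. The Cauchy-Schwarz inequality then gives
$\tau_jW_j\ge4j^2a_*^4/3\mathcal E^2$. We use Eq.\,(\ref{first}) for $j=1$ and this
estimate for $j\ge2$. The maxima of $F\,(a_*/a)^5$ and $F\,a_*/a$ are 0.368 and 0.637,
attained at $\beta^2=(21-\sqrt{345})/16$ and $(9-\sqrt{33})/8$. With
Eqs.\,(\ref{L0}) and (\ref{bounds}) and
$\frac58[0.368+0.637(\pi^2/6-1)]<0.49$, every pulse within our approximations obeys
\begin{equation}
\label{opt}
P\le0.49\,\chi_0^2\,(m/M)^5 .
\end{equation}

A field of constant magnitude and alternating sign comes close to this bound. Let $a$
fall with slope $-\mathcal E$ to $-a_1/\sqrt2$, rise to $a_1$, and then oscillate between
$\pm a_1$ with slopes $\pm\mathcal E$. (The corners may be rounded over a time much
longer than $1/m$ and much shorter than the period.) We choose $a_1=1.086\,a_*=224$,
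which maximizes $F/a^5$. Then
\begin{equation}
\tau_j=(2j-1+\sqrt2)\frac{a_1}{\mathcal E},\quad
W_j=\Big(2j-1+\frac1{\sqrt2}\Big)\frac{a_1^3}{3\mathcal E}.
\end{equation}
Summing Eq.\,(\ref{L0}) gives $P=0.37\,\chi_0^2(m/M)^5$, and the first recollision alone
gives the coefficient 0.223. By Eq.\,(\ref{bounds}), radiation does not change these
values in the limit of small $\chi_0$. The best possible coefficient in that limit thus
lies between 0.37 and 0.49.

For a numerical example we take $\chi_0=6.6\times10^{-4}$, the peak field of a
$10^{23}$~W/cm$^2$ wave, and consider the first recollision, at $\tau_1=1.1$~fs. In
units of $a_1^3/\mathcal E$ and with $\hat a=a/a_1$, one has $W_1=0.569$,
$Z_1=W_1+|\hat a|^3/6$ on the falling ramp, and $Z_1=(2-3\hat a+\hat a^3)/6$ on the
rising one. This gives $\int Z_1^2d\tau=0.446\,a_1^7/\mathcal E^3$ and
\begin{equation}
(\epsilon_y,\epsilon_z)=(0.50,\,3.65)\,\frac{\chi_0^2a_1}{\alpha}=(0.007,\,0.048).
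\end{equation}
The pair emits $N_1=11.4$ photons on average, and the left-hand side of
Eq.\,(\ref{cond}) is about 0.01. The photon-free events account for only
$10^{-5}L_1^{(0)}$, whereas Eq.\,(\ref{bounds}) guarantees $L_1\ge0.84\,L_1^{(0)}$. The
probability of this single recollision lies between $2.1\times10^{-19}$ and
$2.6\times10^{-19}$, and it is 1.87 times larger for para-Ps. The recollision takes place
after the laboratory time $(\tau_1+W_1)/2=6.3$~ps. The mean rate up to this moment is
$3\times10^{-8}$~s$^{-1}$, about 300 times the maximum rate found in Ref.\,\cite{MHK} for
a monochromatic wave with the same peak field.

The absolute yield nevertheless remains small. At this field strength,
Eq.\,(\ref{opt}) limits it to $6\times10^{-19}$ per atom and pulse. Moreover, the
leptons in the example move 15~$\mu$m sideways and 2~mm forward, and the field must
resemble a plane wave over these distances. This requires a power well beyond that of
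present lasers. A slowly rising pulse front would also modify $\tilde\Phi$ during
ionization, in which case Eqs.\,(\ref{Ldef}) and (\ref{main}) have to be applied to the
state of the freed pair. Our results do not cover counterpropagating beams.

In a Ps gas, an electron can also annihilate with a positron from another atom. In
Eq.\,(\ref{dP}), $|\psi|^2$ is then replaced by the number of positrons per unit volume
of the plane $\tau={\rm const}$. In a homogeneous gas this number stays equal to the
initial density $n_{\rm Ps}$, because the dynamics is invariant under translations within
that plane. Neither spreading nor recoil can dilute it. The additional probability per
atom is
\begin{equation}
\label{gas}
P_{\rm gas}=\frac{2\pi\alpha^2}{3m^2}\,n_{\rm Ps}\int F(s)\,d\tau .
\end{equation}
It applies if the gas is wider than the excursion of the leptons and if
$\xi^2n_{\rm Ps}$ is far below the critical plasma density. The corresponding rate
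contains a factor $\xi^2$ more than the plasma rate of Ref.\,\cite{MHK} evaluated at the
initial density, since the wave compresses the gas by the Lorentz factor $1+a^2/2$. Ten
cycles at $10^{23}$~W/cm$^2$ and $\omega=1$~eV have $\int F\,d\tau\approx6~\mu$m. For
$n_{\rm Ps}=10^{14}$~cm$^{-3}$ this gives $P_{\rm gas}\approx10^{-14}$, four orders of
magnitude above the single-atom bound. In a single plane wave, the recollisions within
one atom therefore dominate only in dilute targets.

These recollisions also demand a very pure linear polarization. A small component $a_y$
of the potential, with $Y_j=\int_0^{\tau_j}a_y\,d\tau$ and $|Y_j|\ll\tau_j$, moves the
stationary point in Eq.\,(\ref{line}) to $p_y=-mY_j/\tau_j$. It multiplies
Eq.\,(\ref{L0}) by $[1+(2Y_j/\alpha\tau_j)^2]^{-7/2}$. The suppression known for circular
polarization \cite{circ} thus sets in at an ellipticity of order $j\alpha/\xi$, or
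$10^{-4}$ for the first recollisions. Equation~(\ref{gas}) is free of this restriction.

In conclusion, we have obtained the muon yield of a Ps atom in a plane-wave pulse of
arbitrary shape, with photon emission summed to all orders in $\alpha\xi$. The luminosity
of the $j$th recollision scales as $1/(\xi\lambda^2j^2)$ while wave-packet spreading
dominates, and as $1/(\xi^4j^3)$ once photon recoil takes over. At a given peak field the
total yield is bounded, and a square-wave field reaches three quarters of the bound when
the recoil is weak. Since the luminosities do not refer to the final state, they can be
used equally for other annihilation channels of a laser-driven $e^+e^-$ collider.

\end{document}
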